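\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{Triangle-free subgraphs of graphs of infinite Borel chromatic number.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Ana}{\mathit{\Sigma}^1_1}
\newcommand{\Ca}{\mathit{\Pi}^1_1}
\newcommand{\Hyp}{\mathit{\Delta}^1_1}
\newcommand{\B}{\mathcal{B}}
\newcommand{\fin}{\hfill$\square$\bigskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\maketitle

\noindent{\bf Abstract.} Erd\H os and Hajnal asked whether every graph of infinite chromatic number has a triangle-free subgraph with the same chromatic number. We settle the Borel version of this problem. The answer is positive when the Borel chromatic number is $\aleph_0$. It is negative when the Borel chromatic number is uncountable, but becomes positive again if the graph has no infinite clique. This last result does not extend from triangles to pentagons. Finally, we prove that every analytic graph of uncountable Borel chromatic number contains a copy of the shift graph.

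\section{Introduction.}

Our descriptive set theoretic terminology is that of [K]. We identify an integer with the set of its predecessors.\bigskip

\noindent{\bf Notation.} A \emph{graph} on a set $X$ is a symmetric irreflexive relation $G\subseteq X^2$. If $Z\subseteq X$, then $G|Z:=G\cap Z^2$, viewed as a graph on $X$. A \emph{clique} is a set of pairwise adjacent points, and a \emph{triangle} is a clique with three elements. A \emph{homomorphism} is a map sending edges to edges, and a \emph{coloring} is a map taking different values at adjacent points.

\begin{defi} Let $G$ be a graph on a Polish space $X$.\smallskip

\noindent (a) The \emph{Borel chromatic number} $\chi_B(G)$ is the least cardinality of a Polish space $Y$ for which $G$ has a Borel coloring $c:X\to Y$. It is finite, $\aleph_0$ or $2^{\aleph_0}$.\smallskip

\noindent (b) A \emph{Borel subgraph} of $G$ is a graph $G\cap B$, where $B\subseteq X^2$ is symmetric and Borel.
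\end{defi}

Erd\H os and Hajnal asked whether a graph of infinite chromatic number $\kappa$ must have a triangle-free subgraph of chromatic number $\kappa$ (see [K-S]). Komj\'ath and Shelah [K-S] showed that this consistently fails for $\kappa=\aleph_1$. The countable case was solved in [R]:

\begin{thm} (R\"odl) Every graph of infinite chromatic number has a triangle-free subgraph of chromatic number $\aleph_0$.
\end{thm}

We solve the problem obtained by replacing the chromatic number with $\chi_B$, and subgraphs with Borel subgraphs. We know of no earlier treatment of this version. Two graphs from [K-S-T] will play a role.\bigskip

\noindent $\bullet$ Fix $s_n\in 2^n$, for $n\in\omega$, such that every finite binary sequence has an extension among the $s_n$'s. The graph $\mathbb G_0$ on $2^\omega$ joins $s_n0\gamma$ and $s_n1\gamma$, for $n\in\omega$ and $\gamma\in 2^\omega$. Sequences which eventually agree are connected in $\mathbb G_0$, so that its connected components are dense.\bigskip

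\noindent $\bullet$ The \emph{shift graph} $\mathbb S$ on $2^\omega$ joins $0^n0\gamma$ and $0^n1\gamma$. It is acyclic and $\chi_B(\mathbb S)=\aleph_0$.

\begin{thm}\label{kst} (Kechris, Solecki, Todor\v cevi\'c) An analytic graph $G$ on a Polish space has uncountable Borel chromatic number if and only if there is a continuous homomorphism from $\mathbb G_0$ into $G$.
\end{thm}

Nothing similar is available at the level $\aleph_0$: Todor\v cevi\'c and Vidny\'anszky [T-V] proved that the Borel graphs of infinite Borel chromatic number have no countable basis. Two steps of the proof of Theorem 1.2 also break down in the Borel setting.\bigskip

- R\"odl passes to finite chromatic numbers by compactness. But a Borel subgraph of $\mathbb S$ has Borel chromatic number $\aleph_0$ or at most $3$ (see [K-S-T]).\smallskip

- He colors the neighborhoods of all the vertices at once. This is harmless for locally finite graphs. In general, however, a Borel family of graphs which are each Borel $3$-colorable need not have a finite coloring which is Borel in the parameter (see [T-V]).\bigskip

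Our main result says that the conclusion survives.

\begin{thm}\label{main} Let $G$ be a graph on a Polish space with $\chi_B(G)=\aleph_0$. Then $G$ has a triangle-free Borel subgraph $H$ with $\chi_B(H)=\aleph_0$.
\end{thm}

The proof works for any $\sigma$-algebra, and thus also for measurable and Baire-measurable colorings. It replaces the neighborhoods in R\"odl's argument with the countably many initial segments of a fixed coloring. These are handled with the superexponential growth of the multicolor Ramsey numbers of the triangle. This growth was established in [O], and Steiner [S] used it to find subgraphs of large chromatic number in finite graphs. We quote these two recent preprints from memory, and prove in Section 2 everything that we need from them.\bigskip

The uncountable case behaves differently.

\begin{thm}\label{counter} There are Borel graphs $\mathbb L_1$ and $\mathbb L_2$ of uncountable Borel chromatic number with the following properties.\smallskip

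\noindent (a) Every triangle-free Borel subgraph of $\mathbb L_1$ has countable Borel chromatic number.\smallskip

\noindent (b) $\mathbb L_2$ is triangle-free, and every Borel subgraph of $\mathbb L_2$ without cycles of length $5$ has countable Borel chromatic number.
\end{thm}

Any example as in (a) must contain an infinite clique:

\begin{thm}\label{noclique} Let $G$ be an analytic graph on a Polish space, with uncountable Borel chromatic number and no infinite clique. Then $G$ has a triangle-free Borel subgraph of uncountable Borel chromatic number.
\end{thm}

By Theorem \ref{counter}.(b), pentagons cannot be removed in the same way. If we only ask for $\aleph_0$ colors, then all the cycles can be removed:

\begin{thm}\label{shift} Let $G$ be an analytic graph on a Polish space, with uncountable Borel chromatic number. Then there is a one-to-one continuous homomorphism from $\mathbb S$ into $G$.
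\end{thm}

The corresponding statement for $\mathbb G_0$ was conjectured in [K-S-T] and refuted by Lecomte in [L1]. The image of $\mathbb S$ in Theorem \ref{shift} is an acyclic $K_\sigma$ subgraph of $G$, of Borel chromatic number $\aleph_0$. Together with Theorem \ref{main}, this gives the exact analogue of Theorem 1.2.

\begin{cor} Every analytic graph of infinite Borel chromatic number has a triangle-free Borel subgraph of Borel chromatic number $\aleph_0$.
\end{cor}

\section{The case of finitely many colors.}

The first lemma is the hat guessing strategy for complete bipartite graphs of [B-H-K-L].

\begin{lem}\label{hat} Let $a\geq 2$ be an integer. There are an integer $s\geq 1$ and maps $f,g:a^s\to a^s$ such that, for all $u,v\in a^s$, there is $d<s$ with $f(u)(d)=v(d)$ or $g(v)(d)=u(d)$.
\end{lem}

\noindent{\bf Proof.} Let $(\varphi_d)_{d<s}$ list all the maps from the set of sequences $a^a$ into $a$. Note that $s\geq a$. We put $f(u)(d):=\varphi_d(u|a)$. For $v\in a^s$, let
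$$B_v:=\{w\in a^a\mid\forall d<s\ \ \varphi_d(w)\neq v(d)\}.$$
If $B_v$ had at least $a$ elements, then some $\varphi_d$ would map it onto $a$, and would take the value $v(d)$ on it. So we can write $B_v=\{w_d\mid d<p\}$ with $p<a$. We put $g(v)(d):=w_d(d)$ if $d<p$, and $g(v)(d):=0$ otherwise.

If $f(u)(d)\neq v(d)$ for every $d<s$, then $u|a\in B_v$. Thus $u|a=w_d$ for some $d<p$, and $g(v)(d)=u(d)$.\fin

The next lemma is the qualitative form of the result of [O]. The proof is a version of the construction given there.

\begin{lem}\label{ramsey} Let $k\geq 1$ be an integer. There are integers $m\geq 1$ and $n>k^m$ such that the complete graph on $n$ points is the union of $m$ triangle-free graphs.
\end{lem}

\noindent{\bf Proof.} We set $a:=k+1$, and take $s,f,g$ from Lemma \ref{hat}. For $x\in a^m$ and $j<a$, let $P_j(x):=\{i<m\mid x(i)=j\}$.\bigskip

\noindent $\bullet$ We first choose the vertices. At most $(m+1)^{2s}$ subsets of $m$ have fewer than $2s$ elements. A greedy coloring therefore gives a map $\lambda$ on the power set of $m$, with at most $(m+1)^{2s}$ values, such that $|P\triangle Q|\geq 2s$ whenever $P\neq Q$ and $\lambda(P)=\lambda(Q)$. The map
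$$x\mapsto\big(|P_j(x)|,\lambda(P_j(x))\big)_{j<a}$$
is constant on a set $W\subseteq a^m$ with at least $a^m(m+1)^{-(2s+1)a}$ elements. We fix $m$ so large that $n:=|W|>k^m$. If $x,y\in W$ and $P_j(x)\neq P_j(y)$, then $P_j(x)\setminus P_j(y)$ and $P_j(y)\setminus P_j(x)$ have the same size, which is at least $s$.\bigskip

\noindent $\bullet$ We now define the graphs. Fix a linear ordering of the power set of $m$. For $P\neq Q$, let $h_{P,Q}$ be $f$ if $P$ precedes $Q$, and $g$ otherwise. If $|P\setminus Q|\geq s$, then let $e_{P,Q}:s\to m$ be the increasing enumeration of the first $s$ elements of $P\setminus Q$.

Let $x\neq y$ be in $W$. Their \emph{level} is the largest $j$ with $P_j(x)\neq P_j(y)$. For this $j$, put $P:=P_j(x)$ and $Q:=P_j(y)$. We say that \emph{$x$ catches $y$ at $i$} if there is $d<s$ with
$$i=e_{P,Q}(d)\quad\mbox{and}\quad y(i)=h_{P,Q}(x\circ e_{Q,P})(d).\eqno(*)$$
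The graph $F_i$ joins $x$ and $y$ if one of them catches the other at $i$. These $m$ graphs cover all the pairs. Indeed, we may assume that $P$ precedes $Q$, and then we apply Lemma \ref{hat} to $u:=x\circ e_{Q,P}$ and $v:=y\circ e_{P,Q}$.\bigskip

\noindent $\bullet$ Assume that $x$ catches $y$ at $i$, and let $j$ be their level. Then $x(i)=j\neq y(i)$. As $P_{j'}(x)=P_{j'}(y)$ for $j'>j$, we get $y(i)<j$. So the endpoints of an edge of $F_i$ have different values at $i$, the larger value is their level, and the endpoint with the larger value catches the other.

Suppose that $\{x,y,z\}$ is a triangle of $F_i$, where $j:=x(i)$ is larger than $y(i)$ and $z(i)$. The level of $y,z$ is less than $j$, so that $P_j(y)=P_j(z)$. Moreover, $x$ catches both $y$ and $z$ at $i$, with level $j$. Thus $(*)$ holds for $y$ and for $z$ with the same $P$, $Q$ and $d$. This gives $y(i)=z(i)$, which is impossible since $(y,z)\in F_i$.\fin

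\noindent{\bf Notation.} Let $\B$ be a $\sigma$-algebra on a set $X$, and $G$ a graph on $X$. We write $\chi_\B(G)$ for the least $\kappa\leq\omega$ such that $G$ has a $\B$-measurable coloring $c:X\to\kappa$, when there is one. A \emph{$\B$-subgraph} of $G$ is the intersection of $G$ with a symmetric set in $\B\otimes\B$.\bigskip

The last lemma is Steiner's argument. The point for us is that it only combines finitely many colorings, so that it preserves measurability.

\begin{lem}\label{finite} For each integer $k\geq 1$ there is an integer $n_k$ such that every graph $G$ with $n_k\leq\chi_\B(G)<\omega$ has a triangle-free $\B$-subgraph $H$ with $\chi_\B(H)>k$.
\end{lem}

\noindent{\bf Proof.} Lemma \ref{ramsey} gives $m$, $n_k:=n>k^m$, and triangle-free graphs $(F_i)_{i<m}$ covering the complete graph on $n$. Let $q:=\chi_\B(G)$, $c:X\to q$ be a measurable coloring, and $Z:=\{x\mid c(x)<n\}$. We put
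$$H_i:=\{(x,y)\in G|Z\mid (c(x),c(y))\in F_i\}.$$
These are triangle-free $\B$-subgraphs of $G$, and their union is $G|Z$. Suppose that each $H_i$ has a measurable coloring $c_i:X\to k$. We color $x\in Z$ with the sequence $(c_i(x))_{i<m}$, and keep $c$ outside $Z$, using disjoint sets of colors. This is a measurable coloring of $G$ with at most $k^m+q-n<q$ colors, a contradiction.\fin

\section{The proof for countably many colors.}

Theorem \ref{main} is the case of the Borel $\sigma$-algebra in the next result.

\begin{thm} Let $\B$ be a $\sigma$-algebra on $X$, and $G$ a graph on $X$ with $\chi_\B(G)=\omega$. Then $G$ has a triangle-free $\B$-subgraph $H$ with $\chi_\B(H)=\omega$.
\end{thm}

\noindent{\bf Proof.} Fix a measurable coloring $c:X\to\omega$ of $G$. It colors every subgraph of $G$, so we only have to ensure that $\chi_\B(H)$ is not finite. We set $X_j:=\{x\mid c(x)<j\}$. The numbers $\chi_\B(G|X_j)$ are finite and non-decreasing in $j$.\bigskip

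\noindent{\bf Case 1.} The sequence $(\chi_\B(G|X_j))_{j\in\omega}$ is unbounded.\smallskip

If $j<j'$, then $\chi_\B(G|X_{j'})\leq j+\chi_\B(G|(X_{j'}\setminus X_j))$. So there are $j_1<j_2<\dots$ such that the sets $Z_k:=X_{j_{k+1}}\setminus X_{j_k}$ satisfy $n_k\leq\chi_\B(G|Z_k)<\omega$. Lemma \ref{finite} gives a triangle-free $\B$-subgraph $H_k$ of $G|Z_k$ with $\chi_\B(H_k)>k$. As the $Z_k$'s are pairwise disjoint, $H:=\bigcup_{k\geq 1}H_k$ is triangle-free. It is a $\B$-subgraph of $G$ with no finite measurable coloring.\bigskip

\noindent{\bf Case 2.} There is an integer $N$ with $\chi_\B(G|X_j)\leq N$ for every $j$.\smallskip

For each $j$, we choose a measurable coloring $c_j:X\to N$ of $G|X_j$. No coherence between these colorings is required. We split the edges in the manner of [R]. If $(x,y)\in G$ and $c(y)<c(x)$, then we put $(x,y)$ and $(y,x)$ in $H_i$, where
$$i:=c_{c(x)}(y).$$
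Only countably many colorings are involved, so that $H_0,\dots,H_{N-1}$ are $\B$-subgraphs of $G$. Their union is $G$.

Suppose that $\{x,y,z\}$ is a triangle of $H_i$. Its vertices have different $c$-colors, and we may assume that $j:=c(x)$ is the largest. Then $(y,z)\in G|X_j$ and $c_j(y)=i=c_j(z)$, which is impossible. Thus each $H_i$ is triangle-free.

If all the $H_i$'s had finite measurable colorings, then the product of these would be a finite measurable coloring of $G$. So one of the $H_i$'s is as desired.\fin

\section{The statement for uncountably many colors is false.}

Our examples are generated by maps which absorb the later maps in the list. This device comes from Lecomte's counterexample in [L1], of which $\mathbb L_1$ is a variant.\bigskip

\noindent{\bf Notation.} For $n\in\omega$, let $M_n:=\{(p,i)\in\omega^2\mid p\geq n\}$. Fix $q\in\{1,2\}$. We choose injections $\theta_n:\omega^2\to\omega^2$, equal to the identity outside $M_n$, as follows.\smallskip

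- If $q=1$, then $\theta_n$ maps $M_n$ into $\{n\}\times\omega$.\smallskip

- If $q=2$, then $\theta_n(p,0)=(p,1)$ for $p>n$, and $\theta_n$ maps the rest of $M_n$ into $\{n\}\times\omega$.\smallskip

\noindent The formula $f_n(x):=x\circ\theta_n$ defines a continuous open map from $(2^\omega)^{\omega^2}$ into itself. It preserves the dense $G_\delta$ set $X$ of one-to-one elements. As $\theta_n$ is not onto, the range of $f_n(x)$ is a proper subset of the range of $x$ if $x\in X$. The Borel graph $\mathbb L_q$ on $X$ joins $x$ and $f_n(x)$, for $x\in X$ and $n\in\omega$.

\begin{lem}\label{absorb} If $m_1,\dots,m_q<n$, then the range of $\theta_{m_1}\circ\dots\circ\theta_{m_q}$ does not meet $M_n$. Consequently, $f_{m_q}\circ\dots\circ f_{m_1}\circ f_n=f_{m_q}\circ\dots\circ f_{m_1}$.
\end{lem}

\noindent{\bf Proof.} The first assertion is clear if $q=1$. If $q=2$, then $\theta_{m_1}^{-1}(M_n)=\{(p,0)\mid p\geq n\}$, and this set does not meet the range of $\theta_{m_2}$. The second assertion follows, since $\theta_n$ is the identity outside $M_n$.\fin

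\noindent{\bf Proof of Theorem \ref{counter}.} $\bullet$ Let $c:X\to\omega$ be Borel. Some fiber $C$ of $c$ is comeager in a nonempty open set $O\subseteq(2^\omega)^{\omega^2}$ depending on finitely many coordinates. We choose $n$ such that these coordinates are outside $M_n$, so that $f_n[O]\subseteq O$. Preimages of meager sets under $f_n$ are meager. So there is $x\in C$ with $f_n(x)\in C$, and $c$ is not a coloring. Thus $\chi_B(\mathbb L_q)$ is uncountable.\bigskip

\noindent $\bullet$ Suppose that $\mathbb L_2$ has a triangle. Ordering its vertices by inclusion of their ranges, we get $x\in X$ and $l,m,n\in\omega$ with $f_l(f_m(x))=f_n(x)$. As $x$ is one-to-one, $\theta_m\circ\theta_l=\theta_n$. But the range of $\theta_n$ meets every $M_p$, which contradicts Lemma \ref{absorb}.\bigskip

\noindent $\bullet$ It remains to find a countable Borel coloring of any Borel subgraph $H$ of $\mathbb L_q$ with no odd cycle of length at most $2q+1$. Call a sequence $(x_0,\dots,x_l)$ a \emph{descent of length $l$ from $x_0$} if, for each $i<l$, $(x_i,x_{i+1})\in H$ and $x_{i+1}=f_{m_{i+1}}(x_i)$ for some $m_{i+1}$. We call $(m_1,\dots,m_l)$ its \emph{code}.

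Let $X'$ be the Borel set of points from which there is no descent of length $q$. The maximal length of a descent from $x$ defines a finite Borel coloring of $H$ on $X'$.

Fix enumerations of $\omega^q$ and of a countable basis of $X$. If $x\notin X'$, then let $(m_1,\dots,m_q)$ be the first code of a descent of length $q$ from $x$. Let $O$ be the first basic open set containing $x$ and none of the points $f_n(x)$ with $n\leq\max_i m_i$. We give $x$ the new color $(m_1,\dots,m_q,O)$. This assignment is Borel and has countable range.

Suppose that the endpoints $x$ and $y=f_n(x)$ of an edge of $H$ both have this color. As $y\in O$, we have $n>\max_i m_i$. By Lemma \ref{absorb}, the descents from $x$ and $y$ with code $(m_1,\dots,m_q)$ end at the same point. Together with $(x,y)$, they form a closed walk of length $2q+1$ in $H$. This walk contains an odd cycle of length at most $2q+1$, a contradiction.\fin

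\section{The statement for uncountably many colors holds without infinite cliques.}

\noindent{\bf Notation.} If $G$ is a graph on $X$ and $K\subseteq X$ is finite, then $N(K)$ is the set of points adjacent to every element of $K$. In particular, $N(\emptyset)=X$.\bigskip

Unlike finite colorings, countable colorings of the neighborhoods can be chosen uniformly.

\begin{lem}\label{uniform} Let $G$ be a Borel graph on a Polish space $X$ with $\chi_B(G|N(\{x\}))\leq\aleph_0$ for every $x\in X$. Then there is a Borel map $\kappa:X^2\to\omega$ such that $\kappa(x,y)\neq\kappa(x,z)$ whenever $\{x,y,z\}$ is a triangle of $G$.
\end{lem}

\noindent{\bf Proof.} We want a countable Borel coloring of the Borel graph on $X^2$ joining $(x,y)$ and $(x,z)$ when $\{x,y,z\}$ is a triangle. If there is none, then Theorem \ref{kst} gives a continuous homomorphism $(\psi_0,\psi_1)$ from $\mathbb G_0$ into this graph. The map $\psi_0$ is constant on the connected components of $\mathbb G_0$, which are dense. So it has a constant value $x$. Then $\psi_1$ is a homomorphism from $\mathbb G_0$ into $G|N(\{x\})$, which contradicts Theorem \ref{kst}.\fin

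\noindent{\bf Proof of Theorem \ref{noclique}.} $\bullet$ The image of $\mathbb G_0$ under a homomorphism given by Theorem \ref{kst} is a $K_\sigma$ subgraph of $G$ of uncountable Borel chromatic number. So we may assume that $G$ is Borel and, using a Borel isomorphism, that it is a graph on $2^\omega$.

Starting with $K=\emptyset$, we add to $K$ a point $x\in N(K)$ such that $\chi_B(G|N(K\cup\{x\}))$ is uncountable, as long as there is one. This process stops, since $G$ has no infinite clique. Replacing $G$ with $G|N(K)$ for the final $K$, we may assume that Lemma \ref{uniform} applies. This gives $\kappa$.\bigskip

\noindent $\bullet$ An edge of $G$ can be written in a unique way as $\{x,y\}$, with $t0\subseteq x$ and $t1\subseteq y$ for some $t\in 2^{<\omega}$. Its \emph{type} is $(t,\kappa(x,y),\kappa(y,x))$. Let $\Theta$ be a set of types with pairwise distinct first coordinates, and $H_\Theta$ the Borel subgraph of the edges whose type is in $\Theta$.

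We claim that $H_\Theta$ is triangle-free. Otherwise, let $t$ be the longest common initial segment of the vertices of a triangle. One vertex $x$ extends one of $t0$, $t1$, and the two others $y,z$ extend the other one. The types of $\{x,y\}$ and $\{x,z\}$ both begin with $t$, so they are equal. Hence $\kappa(x,y)=\kappa(x,z)$, contrary to the choice of $\kappa$.\bigskip

\noindent $\bullet$ We now choose $\Theta$. Let $\varphi$ be a continuous homomorphism from $\mathbb G_0$ into $G$, and $(w_i)_{i\in\omega}$ an enumeration of $2^{<\omega}$. We construct integers $l_i$ and types $\tau_i$, whose first coordinates have strictly increasing lengths, such that $w_i\subseteq s_{l_i}$ and
$$D_i:=\{\gamma\in 2^\omega\mid\{\varphi(s_{l_i}0\gamma),\varphi(s_{l_i}1\gamma)\}\mbox{ has type }\tau_i\}$$
is not meager. There are infinitely many $l$ with $w_i\subseteq s_l$. By uniform continuity of $\varphi$, we can choose $l_i$ among them such that, for every $\gamma$, the first coordinate of the type above is longer than those of the $\tau_j$, $j<i$. As there are countably many types, Baire's theorem provides $\tau_i$. We put $\Theta:=\{\tau_i\mid i\in\omega\}$.

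Let $c:2^\omega\to\omega$ be Borel. For some $i$, the map $c\circ\varphi$ is constant on a comeager subset $C$ of the set of extensions of $w_i$. There is $\gamma\in D_i$ with $s_{l_i}0\gamma,s_{l_i}1\gamma\in C$. The images of these two points under $\varphi$ form an edge of $H_\Theta$ on which $c$ is constant. Thus $\chi_B(H_\Theta)$ is uncountable.\fin

\section{Uncountably many colors force a copy of the shift graph.}

We follow the Gandy-Harrington construction of [K-S-T], in the form given in Section 2 of [L2], and add a step which makes the homomorphism one-to-one. The effective notions can be found in [M].\bigskip

\noindent{\bf Notation.} For a recursively presented Polish space $Z$, let $\Omega_Z:=\{z\mid\omega_1^z=\omega_1^{\rm CK}\}$. This set is $\Ana$ and meets every nonempty $\Ana$ subset of $Z$. Its $\Ana$ subsets form a basis of clopen sets for a Polish topology on $\Omega_Z$, finer than the original one (see [L2]). Diameters below refer to a fixed complete metric for this topology.

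\begin{defi} A set $U\subseteq X^2$ is \emph{good} if one of the following holds:\smallskip

\noindent (i) $x=x'$ whenever $(x,y),(x',y)\in U$.\smallskip

\noindent (ii) $y\notin\Hyp(x)$ whenever $(x,y)\in U$.
\end{defi}

Subsets of good sets are good.

\begin{lem}\label{good} Every nonempty $\Ana$ graph $E$ on a recursively presented Polish space $X$ has a nonempty good $\Ana$ subset.
\end{lem}

\noindent{\bf Proof.} By 4D.2 in [M], there is a $\Ca$ set $D\subseteq\omega\times X^2$ such that $x\in\Hyp(y)$ if and only if $D(e,y,x)$ holds for some $e$, and such that $e$ and $y$ determine $x$. By $\Ca$-uniformization on $\omega$, we may assume that $x$ and $y$ also determine $e$.

The set $\{(x,y)\in E\mid y\notin\Hyp(x)\}$ is $\Ana$ and satisfies (ii), so we may assume that it is empty. By symmetry, $x\in\Hyp(y)$ for all $(x,y)\in E$. Thus $E$ is the union of the sets
$$\{(x,y)\in E\mid D(e,y,x)\}=\{(x,y)\in E\mid\forall e'\neq e\ \ \neg D(e',y,x)\}.$$
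They are $\Ana$ and satisfy (i), and one of them is nonempty.\fin

\noindent{\bf Proof of Theorem \ref{shift}.} By relativization, we take $X$ recursively presented and $G\in\Ana(X^2)$. Let $Y$ be the set of points lying in no $\Hyp$ set $D$ with $G|D=\emptyset$. It is nonempty since $\chi_B(G)>\aleph_0$. As shown in [K-S-T] and [L2], $Y$ is $\Ana$, and $G|C\neq\emptyset$ for every nonempty $\Ana$ set $C\subseteq Y$.\bigskip

\noindent $\bullet$ We will build $\Ana$ sets $V_s\subseteq Y\cap\Omega_X$ and good $\Ana$ sets $U_{n,t}\subseteq G\cap\Omega_{X^2}$, for $s,t\in 2^{<\omega}$ and $n\in\omega$. An \emph{$l$-configuration} is a family $(y_s)_{s\in 2^l}$ such that $y_s\in V_s$ for each $s$, and $(y_{0^n0t},y_{0^n1t})\in U_{n,t}$ whenever $n+1+|t|=l$. We require the following:\smallskip

(1) For each $l$ there is an $l$-configuration $(x_s)_{s\in 2^l}$.\smallskip

(2) $V_{s\varepsilon}\subseteq V_s$ and $U_{n,t\varepsilon}\subseteq U_{n,t}$ for $\varepsilon\in 2$.\smallskip

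(3) $V_s$ has diameter at most $2^{-|s|}$, and $U_{n,t}$ has diameter at most $2^{-|t|}$.\smallskip

(4) $V_{s0}\cap V_{s1}=\emptyset$.\bigskip

\noindent $\bullet$ Granting this, let $u(\alpha)$ be the unique point of $\bigcap_l V_{\alpha|l}$. The map $u:2^\omega\to X$ is continuous by (3) and one-to-one by (4). Fix $n$ and $\gamma$. The pairs $(x_{0^n0(\gamma|p)},x_{0^n1(\gamma|p)})$ converge in $X^2$ to the unique point of $\bigcap_p U_{n,\gamma|p}$, which is in $G$. They also converge to $(u(0^n0\gamma),u(0^n1\gamma))$. So $u$ is a homomorphism from $\mathbb S$ into $G$.\bigskip

\noindent $\bullet$ Let $V_\emptyset$ be a nonempty $\Ana$ subset of $Y\cap\Omega_X$ of diameter at most $1$. Assume that the construction is done up to the level $l$. The set $C$ of the values at $0^l$ of the $l$-configurations is a nonempty $\Ana$ subset of $Y$. Lemma \ref{good} gives a nonempty good $\Ana$ set $U\subseteq G|C$. We choose $(a,b)\in U\cap\Omega_{X^2}$, and $l$-configurations $(y_s)$, $(z_s)$ with $y_{0^l}=a$ and $z_{0^l}=b$. Note that $a\neq b$.\bigskip

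\noindent{\bf Claim.} {\it We may assume that $y_s\neq z_s$ for every $s\in 2^l$.}\bigskip

We view $2^l$ as a tree with root $0^l$, in which the parent of $0^n1t$ is $0^n0t$. We treat the other vertices in order of increasing distance from the root. Let $s=0^n1t$ have parent $r$, where $y_r\neq z_r$ already holds, and assume that $y_s=z_s$. Then $U_{n,t}$ does not satisfy (i), so it satisfies (ii). The set
$$\{z'_s\mid z'\mbox{ is an $l$-configuration with }z'_r=z_r\}$$
is $\Ana(z_r)$ and contains $z_s$, which is not $\Hyp(z_r)$. So it is not a singleton, and there is such a $z'$ with $z'_s\neq y_s$. We replace $z$ with $z'$ at $s$ and at all its descendants. The only edge of the tree leaving this set of vertices joins $s$ to $r$, so that we still have an $l$-configuration. The root and the vertices already treated are not affected. This proves the claim.\bigskip

We put $x_{s0}:=y_s$ and $x_{s1}:=z_s$. We take for $V_{s0}$ and $V_{s1}$ small disjoint $\Ana$ neighborhoods of these points inside $V_s$. We take for $U_{l,\emptyset}$ a small $\Ana$ neighborhood of $(a,b)$ inside $U\cap\Omega_{X^2}$. If $n+1+|t|=l$, then we take for $U_{n,t\varepsilon}$ a small $\Ana$ neighborhood of $(x_{0^n0t\varepsilon},x_{0^n1t\varepsilon})$ inside $U_{n,t}$. Conditions (1)-(4) now hold at the level $l+1$.\fin

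\noindent{\bf Question.} Does every Borel graph of Borel chromatic number $\aleph_0$ have a Borel subgraph of Borel chromatic number $\aleph_0$ with no cycle of length $3$ or $5$? By Theorem \ref{counter}.(b), the answer is negative if $\aleph_0$ is replaced with $2^{\aleph_0}$, even for triangle-free graphs.

\section{References.}

\noindent [B-H-K-L]\ \ S. Butler, M. T. Hajiaghayi, R. D. Kleinberg and T. Leighton, Hat guessing games, {\it SIAM J. Discrete Math.} 22 (2008), 592-605

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, Borel chromatic numbers, {\it Adv. Math.} 141 (1999), 1-44

\noindent [K-S]\ \ P. Komj\'ath and S. Shelah, Forcing constructions for uncountably chromatic graphs, {\it J. Symbolic Logic} 53 (1988), 696-707

\noindent [L1]\ \ D. Lecomte, On minimal non-potentially closed subsets of the plane, {\it Topology Appl.} 154 (2007), 241-262

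\noindent [L2]\ \ D. Lecomte, A dichotomy characterizing analytic digraphs of uncountable Borel chromatic number in any dimension, {\it Trans. Amer. Math. Soc.} 361 (2009), 4181-4193

\noindent [M]\ \ Y. N. Moschovakis, {\it Descriptive set theory,} North-Holland, 1980

\noindent [O]\ \ OpenAI, {\it Ten advances in mathematics and theoretical computer science,} chapter on multicolor Ramsey numbers, preprint, 2026

\noindent [R]\ \ V. R\"odl, On the chromatic number of subgraphs of a given graph, {\it Proc. Amer. Math. Soc.} 64 (1977), 370-371

\noindent [S]\ \ R. Steiner, Locally bipartite subgraphs via multicolor Ramsey numbers, preprint, 2026

\noindent [T-V]\ \ S. Todor\v cevi\'c and Z. Vidny\'anszky, A complexity problem for Borel graphs, {\it Invent. Math.} 226 (2021), 225-249

\end{document}
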